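# Limit fluctuations for density of open asymmetric simple exclusion processes with arbitrary size-dependent rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary fluctuations of the cumulative density of the open asymmetric simple exclusion process on $n$ sites when all five rates depend on $n$ in an arbitrary way. In the fan region we prove tightness and identify all functional limits, with no further assumption on the rates. In particular, the Brownian excursion limit of Bryc and Wang in the maximal current phase holds if and only if $1-q\gg n^{-1/2}\log n$. After centering by the mean it holds for $1-q\gg n^{-1/2}$, while for $1-q\ll n^{-1/2}$ every limit is Gaussian. In the shock region we treat the triple-point window and all fixed rates, including the coexistence line, without Liggett's condition. The proofs use a negative dependence property of the stationary distribution, and a representation by a reflected random walk that is valid on the whole phase diagram.

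## 1. Introduction and main results

### 1.1. Background

In the open asymmetric simple exclusion process (ASEP) on $\{1,\dots,n\}$, a particle jumps to an empty neighboring site at rate $1$ to the right and at rate $q\in[0,1)$ to the left. Site $1$ is filled at rate $\alpha>0$ and emptied at rate $\gamma\ge0$. Site $n$ is emptied at rate $\beta>0$ and filled at rate $\delta\ge0$. Let $\tau_1,\dots,\tau_n$ be the occupation variables under the stationary distribution $\pi_n$. Write $\rho_j=\mathbb E\tau_j$ and $\bar\tau_j=\tau_j-\rho_j$, and let $J$ be the stationary current.

We use the standard parameters $A,C\ge0$ and $B,D\in(-1,0]$, determined by
$$
\alpha=\frac{1-q}{(1+C)(1+D)},\quad \gamma=-CD\alpha,\quad \beta=\frac{1-q}{(1+A)(1+B)},\quad \delta=-AB\beta. \tag{1.1}
$$
Put $\rho_a=1/(1+C)$, $\rho_b=A/(1+A)$ and $\chi(\rho)=\rho(1-\rho)$. The *fan region* is $AC\le1$ and the *shock region* is $AC>1$. When $AC=1$, $\pi_n$ is the product measure with density $\rho_a=\rho_b$. *Liggett's condition* is $B=D=-q$. We study
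$$
h_n(x)=\sum_{j\le nx}\Big(\tau_j-\frac12\Big),\qquad \mathbb X_n(x)=\frac1{\sqrt n}\sum_{j\le nx}\bar\tau_j,\qquad x\in[0,1].
$$

For fixed rates in the fan region, Bryc and Wang [4] found the limits of the finite-dimensional distributions, extending [10]. If $A,C<1$, then $h_n/\sqrt n$ converges to $(\mathbb B+\mathbb B^{ex})/(2\sqrt2)$, where $\mathbb B$ is a Brownian motion and $\mathbb B^{ex}$ an independent excursion. A meander appears on the boundary of this phase, and the limit is Brownian elsewhere. Remark 1.5 of [4] raises the question of $q\uparrow1$.

Later work treats several particular scalings.

- *Fixed rates.* Schmid and Yang [22] give total variation approximations in the fan region, and concentration bounds for $A,C\le 1$ with constants depending on the rates. The shock region is studied in [25, 20]. Fluctuations on the coexistence line $A=C>1$ are known for $q=\gamma=\delta=0$ [3] and under Liggett's condition [21].
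- *Fixed $q$, with $A,C=1+O(n^{-1/2})$.* The limits predicted in [1] are established in [5, 26, 6].
- *$1-q\asymp n^{-1/2}$, with $A,C=1+O(n^{-1/2})$.* The limit is the stationary measure of the open KPZ equation [7, 1, 12]. Under Liggett's condition a direct proof is in [23]. That condition is relaxed in [15, 27].
- *$1-q\asymp n^{-1}$, or $q=1$.* The fluctuations are Gaussian [9, 14, 16].

Here we treat all scalings in the fan region together.

### 1.2. Main results

Unless stated otherwise, all parameters depend on $n$. We write $\Rightarrow$ for weak convergence in $D([0,1])$, and
$$
\varepsilon=1-q,\qquad \kappa_n=\varepsilon\sqrt n,\qquad \mathsf a_n=-\sqrt n\log A,\qquad \mathsf c_n=-\sqrt n\log C .
$$

**Theorem 1.1 (Negative dependence).** *Let $AC\le1$. Any increasing function of $\tau_1,\dots,\tau_i$ and any increasing function of $\tau_{i+1},\dots,\tau_n$ have nonpositive covariance. For all $I\subset\{1,\dots,n\}$ and $t\in\mathbb R$,*
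$$
\mathbb E\exp\Big(t\sum_{j\in I}\bar\tau_j\Big)\le e^{t^2|I|/8}. \tag{1.2}
$$
*Hence for every sequence of rates in the fan region, $\{\mathbb X_n\}$ is tight and its limit points are continuous.*

For a function $X$ on $[0,1]$, let $\Theta_\kappa(X)=\kappa^{-1}\log\int_0^1e^{-\kappa X(x)}dx$ if $0<\kappa<\infty$, and $\Theta_\infty(X)=-\inf X$. Take independent Brownian motions $X,X'$ of variance $1/2$. For $\mathsf a,\mathsf c\in\mathbb R$, reweight their law by a density proportional to
$$
\exp\big(-\mathsf aX(1)-(\mathsf a+\mathsf c)\Theta_\kappa(X)\big). \tag{1.3}
$$
Let $\mathbb H^{\kappa,\mathsf a,\mathsf c}=(X+X')/2$ under the new law, and let $\bar{\mathbb H}^{\kappa,\mathsf a,\mathsf c}$ be this process minus its mean. Up to scaling, these are the processes of Barraquand and Le Doussal [1].

**Theorem 1.2 (KPZ regime).** *Suppose $\kappa_n\to\kappa\in(0,\infty]$, and $\mathsf a_n\to\mathsf a$, $\mathsf c_n\to\mathsf c$ in $[-\infty,\infty]$.*

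*(i) If $\mathsf a,\mathsf c$ are finite, then $h_n/\sqrt n\Rightarrow\mathbb H^{\kappa,\mathsf a,\mathsf c}$ and $\mathbb X_n\Rightarrow\bar{\mathbb H}^{\kappa,\mathsf a,\mathsf c}$. Here $AC>1$ is allowed.*

*(ii) If $AC\le1$ and $\mathsf a,\mathsf c>-\infty$, then $\bar{\mathbb H}^{\kappa,\mathsf a\wedge M,\mathsf c\wedge M}$ has a weak limit as $M\to\infty$, and $\mathbb X_n$ converges to this limit.*

*(iii) Let $AC\le1$. If $\mathsf c=-\infty$ and $\rho_a\to\varrho$, or if $\mathsf a=-\infty$ and $\rho_b\to\varrho$, then $\mathbb X_n\Rightarrow\sqrt{\chi(\varrho)}\,\mathbb B$.*

Next, given a profile $\rho(x)$, a function $\omega>0$ and numbers $r_0,r_1\ge0$, set
$$
R_-(x)=\frac{r_0}{\omega(0)}+\int_0^x\frac{du}{\omega(u)},\qquad R_+(x)=\frac{r_1}{\omega(1)}+\int_x^1\frac{du}{\omega(u)} .
$$
The sum $R=R_-+R_+$ is constant. Define
$$
\mathcal C(x,x')=-\omega(x)\omega(x')\,R_-(x\wedge x')\,R_+(x\vee x')/R, \tag{1.4}
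$$
and put $\mathcal C=0$ if $\omega\equiv0$. Let $\mathbb Y$ be the centered Gaussian process with covariance $\int_0^{x\wedge x'}\chi(\rho(u))du+\int_0^x\!\int_0^{x'}\mathcal C$.

**Theorem 1.3 (Gaussian regime).** *Suppose $AC\le1$ and $\kappa_n\to0$. In (i) and (ii) suppose also that $n\varepsilon\to\infty$, and that $n\varepsilon(2\rho_a-1)\to y_0$ and $n\varepsilon(2\rho_b-1)\to y_1$ in $[-\infty,\infty]$.*

*(i) If $y_0>-\infty$ and $y_1<\infty$, there is a unique function $y$ on $(0,1)$ with $y'+y^2/2$ constant, $y(0+)=y_0$ and $y(1-)=y_1$. We have $\mathbb X_n\Rightarrow\mathbb Y$ with $\rho\equiv1/2$, $\omega=-y'/8$ and $r_0=r_1=0$.*

*(ii) If $y_0=-\infty$ and $\rho_a\to\varrho$, or if $y_1=\infty$ and $\rho_b\to\varrho$, then $\mathbb X_n\Rightarrow\sqrt{\chi(\varrho)}\,\mathbb B$.*

*(iii) If $n\varepsilon\to\nu<\infty$, then $nJ$ is bounded. Take any subsequence along which $nJ\to j$, $\rho_1\to\rho(0)$, $1/(n(\alpha+\gamma))\to r_0$ and $1/(n(\beta+\delta))\to r_1$. Along it $\mathbb X_n\Rightarrow\mathbb Y$, where $\rho'=\nu\chi(\rho)-j$ and $\omega=-j\rho'$. Here $r_0,r_1$ are finite unless $\omega\equiv0$.*

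Every sequence of rates in the fan region has a subsequence covered by Theorem 1.2 or 1.3, so this list of limits is complete. With $r_0=r_1=0$, the kernel (1.4) is the one found in [9] for $\varepsilon\asymp n^{-1}$. The main point of Theorem 1.3 is that it persists for all $\varepsilon\ll n^{-1/2}$.

For the setting of [4] we obtain the following.

**Theorem 1.4 (Maximal current phase).** *Fix $A,C\in[0,1)$, and let $q,B,D$ depend on $n$ arbitrarily.*

*(i) We have $h_n/\sqrt n\Rightarrow(\mathbb B+\mathbb B^{ex})/(2\sqrt2)$ if and only if $\kappa_n/\log n\to\infty$.*

*(ii) If $\kappa_n\to\infty$, then $\mathbb X_n\Rightarrow(\mathbb B+\mathbb B^{ex}-\mathbb E\mathbb B^{ex})/(2\sqrt2)$.*

*(iii) If $\kappa_n\to0$ and $n\varepsilon\to\infty$, then $\mathbb X_n\Rightarrow(\mathbb B+\mathbb G)/(2\sqrt2)$. Here $\mathbb G$ is a centered Gaussian process independent of $\mathbb B$, and*
$$
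\mathbb E\,\mathbb G_x\mathbb G_{x'}=\psi(x)\psi(1-x')\quad(0<x\le x'<1),\qquad \psi(x)=\frac1\pi-x\cot\pi x .
$$

The last theorem removes Liggett's condition from the coexistence-line limit in [21, Theorem 1.3]. Our shock location is an auxiliary random variable, whereas in [21] it is a function of the configuration.

**Theorem 1.5 (Shock region).** *Fix rates with $AC>1$. On an extended probability space there are random $\sigma_n\in\{0,\dots,n\}$ such that*
$$
\Big(\frac{\sigma_n}n,\ \frac1{\sqrt n}\Big\{\sum_{j\le nx}\big(\tau_j-\rho_a\mathbf 1_{j\le\sigma_n}-\rho_b\mathbf 1_{j>\sigma_n}\big)\Big\}_{x\in[0,1]}\Big)\Rightarrow\Big(U,\ \frac{\sqrt{A\vee C}}{1+A\vee C}\,\mathbb B\Big).
$$
*Here $U=0$ if $A>C$, and $U=1$ if $A<C$. If $A=C$, then $U$ is uniform on $[0,1]$ and independent of $\mathbb B$.*

We do not treat size-dependent rates in the shock region beyond Theorem 1.2(i). The tightness in Theorem 1.1 fails there, as the case $A=C$ shows.

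### 1.3. Overview of the proof

Section 2 gives two descriptions of $\pi_n$. The first is the path representation of Enaud and Derrida [13]. The second extends to all five parameters the two-layer representation of Bryc [2] and its birth–death interpretation by Schmid and Yang [20].

Section 3 proves Theorem 1.1 by total positivity and a reordering argument in the matrix algebra. Total positivity was used in [22] to obtain negative correlations for an auxiliary measure related to the totally asymmetric model.

Section 4 proves Theorem 1.2. Part (i) uses an exponential martingale of the kind used in [23]. Parts (ii) and (iii) rest on the fact that increasing $A$ amounts to adding a random number of sites.

Section 5 proves Theorem 1.3. Conservation of current gives a difference equation for the characteristic function, and its nonlinear term is negligible when $\kappa_n\to0$. Section 6 proves Theorems 1.4 and 1.5.

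## 2. Auxiliary Markov chains and ASEP

Write $b=-B$, $d=-D$, $\lambda(x)=(1+x)^2/x$ and $(x;q)_m=\prod_{j<m}(1-xq^j)$. The letter $c$ denotes constants independent of $n$. For fixed $n$, $\pi_n$ is continuous in the parameters. In proving Theorems 1.1–1.4 we may therefore perturb them slightly and assume that $A,C,q>0$, and that $AC<1$ in the fan region.

### 2.1. The Enaud–Derrida chain

Let $AC<1$. Define matrices indexed by $m\ge0$ whose nonzero entries are
$$
\mathsf D(m,m)=1-bq^m,\quad \mathsf D(m,m+1)=1-q^{m+1},\quad \mathsf E(m,m)=1-dq^m,\quad \mathsf E(m+1,m)=1-bdq^m .
$$
Put $\mathsf T=\mathsf D+\mathsf E$. Define a row vector $W=W_C$ and a column vector $V=V_A$ by $W(m)=C^m$ and $V(m)=A^m(bd;q)_m/(q;q)_m$. Direct computation gives $\mathsf{DE}-q\mathsf{ED}=\varepsilon\mathsf T$ and
$$
\begin{aligned}
W\mathsf E&=(1+C)W-d(1+bC)W_{qC}, & C\,W\mathsf D&=(1+C)W-(1+bC)W_{qC},\\
\mathsf DV&=(1+A)V-b(1+dA)V_{qA}, & A\,\mathsf EV&=(1+A)V-(1+dA)V_{qA}.
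\end{aligned}\tag{2.1}
$$
Hence $W(\alpha\mathsf E-\gamma\mathsf D)=\varepsilon W$ and $(\beta\mathsf D-\delta\mathsf E)V=\varepsilon V$. By the matrix ansatz [8], $\pi_n$ is the $\tau$-marginal of
$$
\mathbb P(m_0,\dots,m_n,\tau)=\frac1{Z_n}W(m_0)\prod_{l=1}^n\mathsf M_{\tau_l}(m_{l-1},m_l)\,V(m_n),\qquad Z_n=W\mathsf T^nV,
$$
where $\mathsf M_1=\mathsf D$ and $\mathsf M_0=\mathsf E$. Given $m_i$, the past and the future are independent.

The weights have two symmetries. The map $(m_l,\tau_l)\mapsto(m_{n-l},1-\tau_{n+1-l})$ exchanges $(A,b)$ with $(C,d)$. We call it *duality*. Replacing $\tau_l$ by $\tilde\tau_l=m_l-m_{l-1}+1-\tau_l$ exchanges $b$ with $d$.

The instantaneous currents are $G_0=\alpha-(\alpha+\gamma)\tau_1$, $G_n=(\beta+\delta)\tau_n-\delta$ and
$$
G_l=\tau_l-\tau_{l+1}+\varepsilon(1-\tau_l)\tau_{l+1},\qquad 1\le l<n .
$$
Let $0\le l\le n$, and let $F(\tau)$ not depend on $\tau_l,\tau_{l+1}$. The matrix relations give the recursion, which goes back to [17],
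$$
\mathbb E[G_lF]=J\,\mathbb E^{(n-1)}F,\qquad J=\varepsilon Z_{n-1}/Z_n . \tag{2.2}
$$
On the right, the system has $n-1$ sites and $\tau_j$ is replaced by $\tau_{j-1}$ for $j>l+1$.

We also use $\mathsf K=(\mathsf{DE}-\mathsf{ED})/\varepsilon=\mathsf T-\mathsf{ED}$, the matrix of a second-class particle in [11]. With $x=q^m$, its entries are
$$
\mathsf K(m,m)=x(1-bdx)+\frac{bd}q\,x(1-x),\quad \mathsf K(m,m+1)=dx(1-qx),\quad \mathsf K(m+1,m)=bx(1-bdx).
$$
These are nonnegative, and
$$
\mathsf{DK}=q\mathsf{KD}+\varepsilon\mathsf K,\qquad \mathsf{KE}=q\mathsf{EK}+\varepsilon\mathsf K. \tag{2.3}
$$
Put $\Delta_l=\rho_l-\rho_{l+1}$. From $\mathsf K\ge0$ and $\mathbb EG_l=J$ we get
$$
0<\Delta_l\le J\le\min\{\alpha,\ \beta,\ \varepsilon+1/(n-1)\}. \tag{2.4}
$$

### 2.2. A representation on the whole phase diagram

Let $\xi_i,\xi_i'$ be fair bits and $U_i$ uniform on $[0,1]$, for $i\ge0$, all independent. Put $\mu_i=d^{1-\xi_i}b^{1-\xi_i'}$, with $0^0=1$. Starting from $S_0=L_0=0$, define $Q_i=S_i+L_i$ and
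$$
S_{i+1}=S_i+1-\xi_i-\xi_i',\qquad L_{i+1}=L_i+\mathbf 1_{U_i\le p_i},\qquad p_i=\frac{\mu_iq^{Q_i}-bdq^i}{1-bdq^i}.
$$
By induction, $0\le Q_i\le i$ and $0\le p_i\le1$. Indeed, $p_i=1$ if $Q_i=0$ and $S$ steps down, and $p_i=0$ if $Q_i=i$ and $S$ steps up. We write $\mathbf E$ for the expectation for this chain.

**Proposition 2.1.** *For all $A>0$, $C\ge0$ and $b,d,q\in[0,1)$, $\pi_n(\tau)$ is proportional to*
$$
F_\tau(C)=4^n(bd;q)_n\,\mathbf E\big[A^{L_n}C^{Q_n};\ (\xi_{n-1},\dots,\xi_0)=\tau\big].
$$

*Proof.* Averaging $(1-bdq^r)(AC)^{L_{r+1}-L_r}$ over $U_r$ gives $1-ACbdq^r+(AC-1)\mu_rq^{Q_r}$. Summing over $\xi'_r$, we find for a word $\tau$ of length $r$ that
$$
\begin{aligned}
F_{0\tau}(C)&=(1+C)(1-ACbdq^r)F_\tau(C)+d(AC-1)(1+bC)F_\tau(qC),\\
C F_{1\tau}(C)&=(1+C)(1-ACbdq^r)F_\tau(C)+(AC-1)(1+bC)F_\tau(qC).
\end{aligned}\tag{2.5}
$$
For $0<AC<1$, we claim that
$$
F_\tau(C)=\frac{(AC;q)_\infty}{(ACbdq^r;q)_\infty}\,W\mathsf M_{\tau_1}\cdots\mathsf M_{\tau_r}V . \tag{2.6}
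$$
The right side satisfies (2.5) by (2.1), and it equals $1$ for $r=0$ by the $q$-binomial theorem. This proves (2.6), so $F$ solves the balance equations when $0<AC<1$. Those equations are rational identities in the parameters, so they hold everywhere. Finally, $F\ge0$ and $F\not\equiv0$. ∎

## 3. Proof of negative dependence

For positive vectors, write $f\preceq g$ if $f(m)/g(m)$ is nonincreasing. This order is preserved by matrices that are totally positive of order two. A nonnegative tridiagonal matrix $\mathsf M$ has that property if
$$
\mathsf M(m,m)\mathsf M(m+1,m+1)\ge\mathsf M(m,m+1)\mathsf M(m+1,m)\quad\text{for all }m .
$$
This is clear for $\mathsf D$. For $\mathsf T$, the two diagonal entries are at least $1-bdx$ and $1-qx$, where $x=q^m$. For $\mathsf K$, they are at least $x(1-bdx)$ and $bdx(1-qx)$. So $\mathsf D,\mathsf T,\mathsf K$ preserve $\preceq$. Put $g_k=\mathsf T^kV$.

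**Lemma 3.1.** *For $k\ge0$ we have $g_k\preceq g_{k+1}$, $\mathsf Dg_k\preceq g_{k+1}$ and $\mathsf Kg_k\preceq g_{k+2}$.*

*Proof.* By (2.1), $g_1/V=\lambda(A)(1-tx)$ with $t=(1+Ab)(1+Ad)/(1+A)^2<1$. So $g_0\preceq g_1$, and the first claim follows. Also $\mathsf DV/\mathsf EV$ is increasing in $x$ by (2.1), so $\mathsf DV\preceq g_1$.

Next, $\mathsf KV/V$ is a positive multiple of $x(1-sx)$, where
$$
1-s=\frac{qA(1-bd)}{qA+b}\ge q\Big(1-\frac{b(1+Ad)}{A+b}\Big)\ge q(1-t).
$$
The last inequality reduces to $(1-b)^2\ge0$. The ratio $(1-sx)/(1-tx)$ is therefore nondecreasing in $x$ if $s\le t$, and takes values in $[q,1]$ if $s>t$. In both cases $\mathsf KV\preceq g_1\preceq g_2$.

Now let $k\ge1$, and assume the last two claims for smaller indices. Then $\mathsf D^jV\preceq g_j$ for $j\le k$. We have
$$
\mathsf{DT}=q\mathsf{TD}+\varepsilon\mathsf D^2+\varepsilon\mathsf T,\qquad \mathsf{KT}=q\mathsf{TK}+(1-q^2)\mathsf{KD}+\varepsilon^2\mathsf K .
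$$
Let $(\mathsf X,e)$ be $(\mathsf D,1)$ or $(\mathsf K,2)$, and use these relations to move every $\mathsf T$ in $\mathsf X\mathsf T^k$ to the left. The result is a nonnegative combination of words $\mathsf T^i\mathsf X\mathsf D^j$ with $i+j\le k$, and of words $\mathsf T^i$ with $i\le k$. The word $\mathsf T^k\mathsf X$ occurs in it. For $j<k$,
$$
\mathsf T^i\mathsf X\mathsf D^jV\preceq\mathsf T^i\mathsf Xg_j\preceq g_{i+j+e}\preceq g_{k+e}.
$$
Thus $\mathsf Xg_k=f+c_0\mathsf X\mathsf D^kV$ with $c_0\ge0$ and $0<f\preceq g_{k+e}$. The ratio $\phi=\mathsf X\mathsf D^kV/\mathsf Xg_k$ is nonincreasing. Hence $\mathsf Xg_k=f/(1-c_0\phi)\preceq g_{k+e}$. ∎

It follows that
$$
u_l(m)=\mathbb E[\tau_l\mid m_{l-1}=m]\quad\text{and}\quad\varphi_l(m)=\mathbb E[\tau_l-\tau_{l+1}\mid m_{l-1}=m]
$$
are positive and nonincreasing. Write $\Gamma_{il}=-\operatorname{Cov}(\tau_i,\tau_l)$ for $i\neq l$.

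**Lemma 3.2.**

*(a) For $m\le m'$, the futures given $m_i=m$ and given $m_i=m'$ can be coupled so that $m_l\le m_l'$ and $\tau_l\ge\tau_l'$ for all $l>i$. Moreover, $\mathbb E\sum_{l>i}(\tau_l-\tau'_l)\le m'-m$.*

*(b) Suppose a complex function $F(\tau)$ does not depend on $\tau_i$, and changes by at most $\ell$ when one coordinate is flipped. Then $|\mathbb E\bar\tau_iF|\le\ell/2$. Also, for real $s_l$,*
$$
\Big|\mathbb Ee^{\mathrm i\sum s_l\tau_l}-\prod_l\mathbb Ee^{\mathrm is_l\tau_l}\Big|\le\sum_{i<l}|s_is_l|\,\Gamma_{il}. \tag{3.1}
$$

*(c) The law of the first $i$ sites is stochastically nondecreasing in $n$ and in $A$. The law of the last $i$ sites is stochastically nonincreasing in $n$ and in $C$. In particular $\rho^{(n)}_{l+1}\le\rho^{(n-1)}_l\le\rho_l^{(n)}$, and $\pi_n$ lies between the product measures with densities $\rho_b$ and $\rho_a$.*

*Proof.* (a) Order the four possible moves as follows: up, level with a particle, level with a hole, down. Drive both chains by the same uniform variable. Since $u_l$ is nonincreasing, $m_{l-1}\le m'_{l-1}$ implies $\tau_l\ge\tau'_l$. The chains could cross only if $\mathbb P(m\to m+1)+\mathbb P(m+1\to m)>1$ for some $m$. Total positivity of $\mathsf T$ excludes this.

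For the last claim, write $\sum_{l>i}\tau_l+m_i=m_n+n-i-\sum_{l>i}\tilde\tau_l$. Apply what we have proved to both $\tau$ and $\tilde\tau$. It shows that the conditional mean of the right side is nondecreasing in $m_i$.

(b) Changing the condition $\tau_i=0$ to $\tau_i=1$ makes $m_{i-1}$ stochastically smaller, because $u_i$ is nonincreasing. By duality it makes $m_i$ stochastically larger. Under either condition, $(m_{i-1},m_i)$ takes values in a totally ordered subset of $\mathbb Z^2$. So one quantile coupling realizes both inequalities. The two displacements sum to at most $2$, since $|m_i-m_{i-1}|\le1$.

By (a) and its dual, the other sites can then be coupled monotonically, with at most two discrepancies on average. This proves the first claim. The probability of a discrepancy at $l$ is $\Gamma_{il}/\chi(\rho_i)$. Splitting off one factor at a time, as in Newman's inequality [18], gives (3.1).

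(c) The law of $m_i$ is proportional to $(W\mathsf T^i)(m)\,g_{n-i}(m)$. It increases in likelihood ratio order with $n$ and with $A$. The law of the past given $m_i$ does not depend on $n$ or $A$, and it increases with $m_i$ by the dual of (a). Duality gives the second claim. For the last claim, increase $A$ or $C$ until $AC=1$. ∎

*Proof of Theorem 1.1.* Given $m_i$, the two functions are independent. Their conditional means are respectively nondecreasing and nonincreasing in $m_i$, so the covariance is nonpositive. Induction gives $\mathbb E\prod_{j\in I}e^{t\bar\tau_j}\le\prod_{j\in I}\mathbb Ee^{t\bar\tau_j}$, and Hoeffding's lemma gives (1.2). Kolmogorov's criterion gives the last claim. ∎

By chaining, (1.2) also bounds the expected oscillation of $\mathbb X_n$ on an interval of length $\theta\ge1/n$ by $c\sqrt\theta$.

## 4. Proofs for the KPZ regime

### 4.1. Proof of Theorem 1.2(i)

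We use Proposition 2.1, with $\tau_l=\xi_{n-l}$ and $\tau'_l=\xi'_{n-l}$. Put
$$
X_n(x)=n^{-1/2}\sum_{l\le nx}(\tau_l+\tau_l'-1),\qquad X_n'(x)=n^{-1/2}\sum_{l\le nx}(\tau_l-\tau'_l).
$$
Before reweighting, $(X_n,X_n')\Rightarrow(X,X')$. Also $h_n/\sqrt n=(X_n+X'_n)/2$ and $S_i=\sqrt n\,(X_n(1-i/n)-X_n(1))$. We claim that for suitable constants $\ell_n$, jointly with this convergence,
$$
L_n/\sqrt n-\ell_n\Rightarrow X(1)+\Theta_\kappa(X). \tag{4.1}
$$
By passing to subsequences, it suffices to treat two cases.

*Case 1: $\inf\varepsilon>0$.* Then $\kappa=\infty$. Since $p_i\le q^{Q_i}$, with probability tending to one $L$ never increases while $Q_i\ge n^{1/4}$. On this event $0\le L_n+\min_iS_i\le n^{1/4}+1$, which gives (4.1).

*Case 2: $\varepsilon\to0$.* Condition on all the bits, and put
$$
M_i=(1-bdq^{i-1})q^{-L_i},\qquad \Sigma=\frac\varepsilon q\sum_{i<n}\mu_iq^{S_i}.
$$
Given the past, $M_{i+1}-M_i$ has mean $(\varepsilon/q)\mu_iq^{S_i}$. Its variance is at most $(\varepsilon/q)^2\mu_iq^{S_i}(1-bdq^i)q^{-L_i}$, and $(1-bdq^i)q^{-L_i}\le M_n$. Hence $M_n$ has mean $\Sigma+O(1)$ and variance at most $c\varepsilon\Sigma(\Sigma+1)$.

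Let $\bar\mu=\mathbf E\mu_i\in[1/4,1]$ and $Y_n=(n\bar\mu)^{-1}\sum_i\mu_iq^{S_i}$. The measure with mass $\mu_i/(n\bar\mu)$ at $i/n$ converges in probability to Lebesgue measure. Also $\hat\kappa_n:=-\sqrt n\log q\to\kappa$. Therefore
$$
\hat\kappa_n^{-1}\log Y_n\Rightarrow X(1)+\Theta_\kappa(X),
$$
by the Laplace principle when $\kappa=\infty$. In that case the limit is almost surely positive. So for every $\kappa$, $1/Y_n$ is tight and $\Sigma=n\varepsilon\bar\mu Y_n/q\to\infty$. It follows that $M_n/\Sigma\to1$ in probability. Since $\log M_n=\hat\kappa_nL_n/\sqrt n+o(1)$, (4.1) follows.

It remains to check uniform integrability. For fixed inputs, the map $Q_i\mapsto Q_{i+1}$ is nondecreasing and $1$-Lipschitz. So changing one triple $(\xi_i,\xi_i',U_i)$ changes $Q_n$ by at most $3$ and $L_n$ by at most $5$. By the bounded differences inequality and (4.1), all exponential moments of $L_n/\sqrt n-\ell_n$ are bounded.

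The weight $A^{L_n}C^{Q_n}$ is proportional to
$$
\exp\big(\mathsf c_nX_n(1)-(\mathsf a_n+\mathsf c_n)(L_n/\sqrt n-\ell_n)\big).
$$
This is bounded in every $L^p$, and it converges jointly with $(X_n,X_n')$ to (1.3). We obtain the convergence of $h_n/\sqrt n$, and the uniform convergence of its mean. ∎

### 4.2. Comparison of boundary parameters

Write $C_+=C\vee1$ and $A_+=A\vee1$. Let $\rho_l^{n,A}$ display the dependence of $\rho_l$ on $n$ and $A$.

**Lemma 4.1.** *Let $AC<1$ and $0<A'<1/C_+$. Put*
$$
\zeta=\sqrt{(1-A'C_+)(1-A'/C_+)},\qquad \bar k=\frac4{\zeta^2}+\frac8{\varepsilon\zeta}.
$$
*For every integer $k\ge2\bar k$ and every $I\subset\{1,\dots,n\}$,*
$$
\sum_{l\in I}\big(\rho_l^{n,A'}-\rho_l^{n+k,A}\big)\le\sqrt{2|I|\bar k/k}.
$$

*Proof.* Let $\Lambda=\lambda(C_+)$. For any right boundary parameter $x\le A'$ we have $\lambda(x)>\Lambda$ and $Z_{r+1}\le\Lambda Z_r$. To see the latter, note that $g_r\preceq g_{r+1}$ makes $Z_{r+1}/Z_r$ nondecreasing in $C$, and that $W_{C_+}\mathsf T\le\Lambda W_{C_+}$.

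By (2.1), $\lambda(x)V_x-\mathsf TV_x$ is a positive multiple of $V_{qx}$. So $V_x$ is proportional to $\sum_{i\ge0}\lambda(x)^{-i}\mathsf T^iV_{qx}$; the remainder vanishes by the bound on $Z_r$. Choose $N$ with $A''=q^NA'\le A$, and iterate. We get
$$
V_{A'}\propto\sum_ic_i\mathsf T^iV_{A''},\qquad \sum_ic_is^i=\prod_{j<N}\big(1-s/\lambda(q^jA')\big)^{-1}.
$$
Thus $\pi_n^{A'}$ is a mixture over $i$ of the restrictions of $\pi_{n+i}^{A''}$ to the first $n$ sites, with weights proportional to $c_iZ_{n+i}$.

Since $Z_{n+i}\Lambda^{-i}$ is nonincreasing, the mean of $i$ is at most its mean under the weights $c_i\Lambda^i$. With $t=A'C_+$, that mean is at most
$$
\sum_{j\ge0}\frac{\Lambda}{\lambda(q^jA')-\Lambda}\le\sum_{j\ge0}\frac{4tq^j}{(1-tq^j)(1-tq^j/C_+^2)}\le\frac4{\zeta^2}+\frac4\varepsilon\int_0^t\frac{du}{(1-u)(1-u/C_+^2)} .
$$
Let $s=1-A'/C_+$. Using $1-u/C_+^2\ge s\vee(1-u)$, the integral is at most $s^{-1}(1+\log\frac s{1-t})\le2/\zeta$. So the mean of $i$ is at most $\bar k$.

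Let $H'$ and $H$ count the particles in $I$ under $\pi_n^{A'}$ and $\pi^A_{n+k}$. By Markov's inequality and Lemma 3.2(c), they can be coupled with $\mathbb P(H'\le H)\ge1-\bar k/k$. By Theorem 1.1, $\operatorname{Var}(H'-H)\le|I|$. Cantelli's inequality finishes the proof. ∎

As a first consequence, there is an absolute constant $c$ such that for $1\le l\le n$,
$$
\rho_{n+1-l}\ge\frac1{1+C_+}-c\Big(\frac1{\sqrt l}+\frac1{\varepsilon l}\Big),\qquad \rho_l\le\frac{A_+}{1+A_+}+c\Big(\frac1{\sqrt l}+\frac1{\varepsilon l}\Big). \tag{4.2}
$$
To prove the first bound, let $k=\lfloor l/2\rfloor$ and $1-A'C_+=4k^{-1/2}+32/(\varepsilon k)$. If this is not less than $1$, the bound is trivial. Otherwise apply the lemma with $n-k$ in place of $n$ and $I=(n-2k,n-k]$. Then use $\rho^{A'}\ge A'/(1+A')$ and the monotonicity of the profile. The second bound is the dual of the first.

### 4.3. Proof of Theorem 1.2(ii) and (iii)

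*Part (iii).* By duality assume $\mathsf c=-\infty$, so that $(1-C^{-2})\sqrt n\to\infty$. Choose $A'$ with $1-A'C=o(n^{-1/2})$ and $\zeta\sqrt n\to\infty$. Then $\bar k=o(n)$. Fix $\theta>0$, and apply Lemma 4.1 with $k=\lceil\theta n\rceil$ and with $n-k$ in place of $n$. This gives
$$
\sum_{l\le n-k}(\rho_a-\rho_l)\le n(1-A'C)+\sqrt{2\bar k/\theta}=o(\sqrt n). \tag{4.3}
$$
So the monotone coupling of $\pi_n$ with the product measure of density $\rho_a$ has $o(\sqrt n)$ discrepancies on these sites on average. Donsker's theorem identifies the limit on $[0,1-\theta]$. Theorem 1.1 completes the proof.

*Part (ii).* Choose $K>0$ with $\mathsf a_n,\mathsf c_n\ge-K$. Fix $\theta>0$, let $M\ge 2K$ be large, and put $I=[\theta n,(1-\theta)n]$.

Suppose $A<A':=e^{-M/\sqrt n}$. Then $\bar k\le cn/M$ for large $n$. Take $k=\lfloor n/\sqrt M\rfloor$. By Lemma 3.2(c), $\rho_l^{n+k,A}\le\rho_{l-k}^{n,A}$. So Lemma 4.1 and (4.2) give
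$$
0\le\sum_{l\in I}(\rho_l^{n,A'}-\rho_l^{n,A})\le cM^{-1/4}\sqrt n+k\big(\rho_{\lfloor\theta n/2\rfloor}-\rho_{\lceil(1-\theta)n\rceil}\big)\le c_\theta M^{-1/4}\sqrt n. \tag{4.4}
$$
The dual estimate holds for $C$.

Let $\mathbb X_n^M$ correspond to the parameters $A\vee e^{-M/\sqrt n}$ and $C\vee e^{-M/\sqrt n}$, which still lie in the fan region. Change the two parameters one at a time, using monotone couplings. Together with the oscillation bound near the endpoints, (4.4) gives
$$
\limsup_{n\to\infty}\mathbb E\|\mathbb X_n-\mathbb X_n^M\|_\infty\le c\sqrt\theta+c_\theta M^{-1/4}.
$$
By part (i), $\mathbb X_n^M\Rightarrow\bar{\mathbb H}^{\kappa,\mathsf a\wedge M,\mathsf c\wedge M}$. Hence these limit laws are Cauchy in the Prokhorov metric as $M\to\infty$, and $\mathbb X_n$ converges to their limit. ∎

**Remark 4.2.** In part (ii), (4.4) also shows that $\mathbb E(h_n(x')-h_n(x))/\sqrt n$ converges for $0<x<x'<1$. The limit depends on the rates only through $(\kappa,\mathsf a,\mathsf c)$.

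## 5. Proofs for the Gaussian regime

### 5.1. Correlation estimates

Put $\vartheta=\varepsilon+1/n$, and assume $\varepsilon\le1/2$ and $n\ge5$. The constants in the next lemma are absolute.

**Lemma 5.1.**

*(a) We have $q\le\Delta_{l+1}/\Delta_l\le1/q$. For $2\le l\le n-3$,*
$$
\log(\Delta_{l+1}/\Delta_l)=-\varepsilon(2\rho_l-1)+O(\varepsilon\vartheta).
$$

*(b) For $i<l$, we have $\Gamma_{il}\le\Delta_{l-1}+\Delta_1+c\vartheta(\rho_1-\rho_i)=O(\vartheta)$. Also $\Gamma_{1l}\le\Delta_{l-1}$.*

*(c) For $l\ge2$ and $1\le k\le(n-l)/2$,*
$$
\operatorname{Var}u_l(m_{l-1})\le c\big(1/k+\varepsilon(\rho_l-\rho_{l+k})\big).
$$

*Proof.* For $F$ not depending on $\tau_l,\tau_{l+1},m_l$, put $\hat{\mathbb E}_lF=\mathbb E[(\tau_l-\tau_{l+1})F]/\Delta_l$. This is the expectation under the path measure in which steps $l$ and $l+1$ are replaced by one step with weight $\mathsf K$. We claim that for $2\le l\le n-2$,
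$$
\rho_{l+2}\le\hat{\mathbb E}_l\tau_{l+2}\le\hat{\mathbb E}_l\tau_{l-1}+2\varepsilon\le\rho_{l-1}+2\varepsilon. \tag{5.1}
$$
The last inequality holds because $\varphi_l$ is nonincreasing and $\mathbb E[\tau_{l-1}\mid m_{l-1}]$ is nondecreasing. The first is its dual. The middle one follows from the entrywise inequalities
$$
\mathsf{DKE}\ge q\,\mathsf{DEK}\ge q\,\mathsf{EDK}\ge q^2\,\mathsf{EKD}.
$$
By (2.4), both expectations in (5.1) equal $\rho_l+O(\vartheta)$.

(a) By (2.3), $\mathsf{KT}-\mathsf{TK}=\varepsilon(\mathsf{KD}-\mathsf{EK})$. This says that
$$
\frac{\Delta_{l+1}}{\Delta_l}=\frac{1-\varepsilon\,\hat{\mathbb E}_l\tau_{l+2}}{1-\varepsilon\,\hat{\mathbb E}_{l+1}(1-\tau_l)},
$$
and both claims follow.

(b) By (2.2) and Lemma 3.2(c), $(\alpha+\gamma)\Gamma_{1l}=J(\rho^{(n-1)}_{l-1}-\rho_l)\le\alpha\Delta_{l-1}$. Now let $j+2\le l$. The conditional means of $\tau_j-\tau_{j+1}$ and of $\tau_{j+2}-\tau_l$ given $m_{j+1}$ are both nonincreasing, so these two variables have nonnegative covariance. Hence
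$$
\Gamma_{j+1,l}-\Gamma_{jl}\le\operatorname{Cov}(\tau_j-\tau_{j+1},\tau_{j+2})=\Delta_j(\hat{\mathbb E}_j\tau_{j+2}-\rho_{j+2}).
$$
This is at most $\Delta_1$ for $j=1$, and at most $c\vartheta\Delta_j$ for $j\ge2$. Sum over $j<i$.

(c) We first prove two pointwise bounds. With $r=n-j+1$,
$$
\varphi_j(m)\le\varepsilon+\frac1{r-1},\qquad 0\le u_j(m)-u_j(m+1)\le6\varepsilon+\frac2r . \tag{5.2}
$$
The conditional current $\mathbb E[G_i\mid m_{j-1}=m]=\varepsilon g_{r-1}(m)/g_r(m)$ does not depend on $i\in[j,n-1]$. Averaging over $i$ gives the first bound.

For the second, put $a_i=\mathbb E[\tau_i\mid m_{j-1}=m]-\mathbb E[\tau_i\mid m_{j-1}=m+1]$. By Lemma 3.2(a), $a_i\ge0$ and $\sum_i a_i\le1$. Constancy of the current shows that $a_i-a_{i+1}$ is constant up to an error of at most $\varepsilon(a_i+a_{i+1})$. So $a_i$ is within $2\varepsilon$ of an affine function of $i$ that equals $a_j$ at $j$. This function is at least $-2\varepsilon$ at $n$, and its average is at most $1/r+2\varepsilon$. This proves (5.2).

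Now fix $L\in(l,l+k]$, and put $Y_j=\mathbb E[\tau_j-\tau_L\mid m_{j-1}]$ for $l\le j\le L$. Below, $\varphi_j$ and $u_j$ are evaluated at $m_{j-1}$. We have $Y_j-\varphi_j=\mathbb E[Y_{j+1}\mid m_{j-1}]$. Moreover $u_j-Y_j$ and $\varphi_j$ are nonincreasing functions of $m_{j-1}$. Therefore
$$
\operatorname{Var}Y_j-\operatorname{Var}Y_{j+1}\le2\operatorname{Cov}(\varphi_j,Y_j)\le2\operatorname{Cov}(\varphi_j,u_j)=2\Delta_j(\hat{\mathbb E}_ju_j-\rho_j).
$$

We have $u_j=\varphi_j+\mathbb E[\varphi_{j+1}+u_{j+2}\mid m_{j-1}]$. By (5.2), $u_j(m)\le u_{j+2}(m')+c(\varepsilon+1/k)$ whenever $|m-m'|\le1$. Since $\mathsf K$ is tridiagonal, this and (5.1) give
$$
\hat{\mathbb E}_ju_j\le\hat{\mathbb E}_j\tau_{j+2}+c(\varepsilon+1/k)\le\rho_j+c'(\varepsilon+1/k).
$$
Summing over $j$ yields $\operatorname{Var}Y_l\le c(\varepsilon+1/k)(\rho_l-\rho_{l+k})$.

Finally, average the identity $u_l=Y_l+\mathbb E[\tau_L\mid m_{l-1}]$ over $L$. By Theorem 1.1, the average of the $\tau_L$ has variance at most $1/(4k)$. ∎

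The lemma gives a criterion for Brownian limits. For $L\ge n/2$, part (a) gives $\Delta_1\le c\vartheta(\rho_1-\rho_L)$. Part (b) then gives $\sum_{i<l\le L}\Gamma_{il}\le cn^2\vartheta(\rho_1-\rho_L)$. By (3.1) and Theorem 1.1,
$$
\rho_1\to\varrho\ \text{ and }\ n\vartheta(\rho_1-\rho_{\lceil nx\rceil})\to0\ \text{ for all }x\in(0,1)\quad\text{imply}\quad\mathbb X_n\Rightarrow\sqrt{\chi(\varrho)}\,\mathbb B. \tag{5.3}
$$

### 5.2. The density profile

From now on $\kappa_n\to0$. Suppose first that $n\varepsilon\to\infty$. Let $y_n$ be the piecewise linear function equal to $n\varepsilon(2\rho_l-1)$ at $(l-1)/(n-1)$. The errors in Lemma 5.1(a) add up to $O(\kappa_n^2+\varepsilon)=o(1)$. So there are functions $w_n>0$ such that, uniformly on $[0,1]$,
$$
y_n'=-(1+o(1))\,w_n,\qquad w_n'=-y_nw_n. \tag{5.4}
$$

*An a priori bound.* Suppose $y_n(x_0)=-Y\le0$, and put $H(x)=y_n(x_0)-y_n(x)$ for $x\ge x_0$. For large $n$, (5.4) gives $w_n'\ge(Y+H)H'/2$, and hence $H'\ge H(H+2Y)/8$. Since $H(1)$ is finite,
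$$
H(x)\le\frac{2Y}{e^{Y(1-x)/4}-1}\le\frac8{1-x}. \tag{5.5}
$$
For $Y=0$ the middle expression is read as its limit.

*The boundary value.* By (1.1), $J-\varepsilon\chi(\rho_a)=(\alpha+\gamma)(\rho_a-\rho_1)$ and $\alpha+\gamma\ge\varepsilon\rho_a$. Since $\Gamma_{12}\le\Delta_1$, we also have $J=\mathbb EG_1\le2\Delta_1+\varepsilon\chi(\rho_1)$. Together these give $\varepsilon(1-\rho_1)(\rho_a-\rho_1)\le2\Delta_1$, so
$$
0\le(1-\rho_1)\big(n\varepsilon(2\rho_a-1)-y_n(0)\big)\le c\,w_n(0)/(n\varepsilon). \tag{5.6}
$$
If $y_n(0)\le0$, then $w_n$ is increasing, and (5.5) shows that $w_n(0)$ is bounded. In that case $n\varepsilon(2\rho_a-1)-y_n(0)=o(1)$.

*Proof of Theorem 1.3(ii).* By duality let $y_0=-\infty$. Then $y_n(0)\to-\infty$ and $\rho_1\to\varrho$. By (5.5) with $x_0=0$, $H(x)\to0$ for every $x<1$. Apply (5.3). ∎

*The profile in case (i).* Here $y_n(0)$ is bounded below, by the observation after (5.6). By (5.5) and duality,
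$$
-c-8/(1-x)\le y_n(x)\le c+8/x .
$$
Then (5.4) shows that $w_n(1/2)$ is bounded. Since $|w_n'|\le2|y_ny_n'|$ and $y_n$ is monotone, it follows that $w_n\le c(1+y_n^2)$. So the functions $\arctan y_n$ are uniformly Lipschitz.

Along a subsequence, $\arctan y_n$ converges uniformly on $[0,1]$ to a function $\arctan y$. Call a compact interval in $[0,1]$ *regular* if $y$ is finite on it. On regular intervals $(y_n,w_n)\to(y,w)$ uniformly, where $y'=-w$ and $w'=-yw$. Thus $w=\Lambda+y^2/2$ for a constant $\Lambda$.

If $y(0)$ is finite, (5.6) gives $y(0)=y_0$. If $y(0)=\infty$, then $\rho_1\le\rho_a$ gives $y_0=\infty$. By duality $y(1)=y_1$. If $y_0=y_1$, then $y$ is constant and (5.3) proves the theorem. Otherwise $w>0$, and $\Lambda$ is determined by
$$
\int_{y_1}^{y_0}\frac{du}{\Lambda+u^2/2}=1 .
$$
So $y$ is unique and the whole sequence converges. If $y_0=\infty$, then $w(x)\sim2/x^2$ as $x\to0$, and similarly at $1$.

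Evaluating $J=\mathbb EG_l$ at $l=\lfloor n/2\rfloor$ gives $J/\varepsilon\to1/4$. Hence $n^2J\Delta_{\lceil(n-1)x\rceil}\to w(x)/8=\omega(x)$. If $y_0$ is finite, then $n(\alpha+\gamma)\ge n\varepsilon\rho_a\to\infty$, and similarly at the right end.

*The profile in case (iii).* By Lemma 5.1(b), $n\Delta_l=nJ-n\varepsilon\chi(\rho_l)+o(1)$ uniformly in $l$. So the profile converges uniformly to $\rho$. If $\rho$ is constant, (5.3) proves the theorem. Otherwise $\rho'<0$, and (2.4) gives $j>0$ and $r_0,r_1\le1/j$. Put $y=\nu(2\rho-1)$, and regard $[0,1]$ as regular.

In all remaining cases we have shown that, uniformly for $l/n$ in a regular interval,
$$
n\varepsilon(2\rho_l-1)=y(l/n)+o(1),\qquad n^2J\Delta_l=\omega(l/n)+o(1), \tag{5.7}
$$
where $\omega>0$ and $\omega'=-y\omega$.

### 5.3. Proof of Theorem 1.3(i) and (iii)

Let $f$ be a real step function whose jumps lie in $(0,1)$. Put
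$$
z_l=\frac{\mathrm if(l/n)}{\sqrt n},\qquad N_l=\mathbb Ee^{z_l\tau_l},\qquad t_l=\frac{e^{z_l}-1}{N_l}.
$$
Then $e^{z_l\tau_l}/N_l=1+t_l\bar\tau_l$. Let $F=\prod_j(1+t_j\bar\tau_j)$. Let $F^l$ be this product without the factor $l$, and let $F_l$, for $0\le l\le n$, be the product without the factors $l$ and $l+1$. All these products are bounded. Define
$$
\Phi_n=\mathbb EF,\qquad v_l=\mathbb E\bar\tau_lF^l,\qquad \eta_l=\mathbb E\bar\tau_l\bar\tau_{l+1}F_l .
$$
By Lemma 3.2(b), $v_l=O(n^{-1/2})$ and $\mathbb EF_l=\Phi_n+O(1/n)$.

*Step 1: the nonlinear term.* Condition on $m_l$. Given also $\tau_{l+1}$, the state $m_{l+1}$ is within $1$ of $m_l$. So Lemma 3.2(a) gives
$$
\Big|\mathbb E\Big[\bar\tau_{l+1}\prod_{j>l+1}(1+t_j\bar\tau_j)\,\Big|\,m_l\Big]\Big|\le c\,|u_{l+1}(m_l)-\rho_{l+1}|+cn^{-1/2}.
$$
Let $l/n$ lie in a regular interval. Apply Lemma 5.1(c) with $k$ a small multiple of $n-l$. By (5.7), the right side has second moment at most $c/(n-l)$. The dual estimate bounds the corresponding factor on the left by $c/l$. Conditional independence and the Cauchy–Schwarz inequality give
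$$
|\eta_l|+\Gamma_{l,l+1}\le\frac c{\sqrt{l(n-l)}}. \tag{5.8}
$$
The bound on $\Gamma_{l,l+1}$ is the case $f=0$.

*Step 2: removing a site.* Let $\Psi_l=\mathbb E^{(n-1)}F_l$, in the sense of (2.2). Let $P_l$ be the expectation of $F^l$ when its $n-1$ variables have law $\pi_{n-1}$. Then $\Psi_0=P_1$ and $\Psi_n=P_n$. We use three facts.

- For $1\le l<n$, each of $P_l$ and $P_{l+1}$ is obtained from $\Psi_l$ by inserting one factor $1+t_j(\tau_l-\rho_j)$ with $j\in\{l,l+1\}$. By Lemma 3.2(b),(c), both equal $\Psi_l+O(1/n+\Delta_l/\sqrt n)=\Psi_l+O(1/n)$.
- On a block of sites where $z_l$ is constant, $P_l/N_l$ is constant. There $P_l=P_{l'}(1+z_l(\rho_l-\rho_{l'}))+O(1/n)$.
- By Lemma 3.2(c), $\pi_{n-1}$ can be coupled with $(\tau_2,\dots,\tau_n)$ with at most $\sum_j\Delta_j\le1$ discrepancies on average. So $P_1=\Phi_n+O(n^{-1/2})$.

The number of blocks is bounded. Therefore (2.2) yields, for $0\le l\le n$,
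$$
\mathbb E[(G_l-J)F_l]=\mathcal F_l+O(J/n),\qquad \mathcal F_l=J(P_1-\Phi_n)-J\Phi_n\sum_{j<l}z_j\Delta_j. \tag{5.9}
$$

*Step 3: the limit equation.* For $1\le l<n$,
$$
G_l-J=(1-\varepsilon\rho_{l+1})\bar\tau_l-(q+\varepsilon\rho_l)\bar\tau_{l+1}-\varepsilon(\bar\tau_l\bar\tau_{l+1}+\Gamma_{l,l+1}).
$$
Also $\mathbb E\bar\tau_lF_l=v_l-t_{l+1}\eta_l$ and $\mathbb E\bar\tau_{l+1}F_l=v_{l+1}-t_l\eta_l$. So on a regular interval, (5.8) and (5.9) give
$$
(1-\varepsilon\rho_{l+1})(v_l-v_{l+1})-\varepsilon(\rho_l+\rho_{l+1}-1)v_{l+1}=\mathcal F_l+O\Big(\frac Jn+\frac{\varepsilon+|t_{l+1}-t_l|}{\sqrt{l(n-l)}}\Big). \tag{5.10}
$$
We have $t_{l+1}-t_l=O(\Delta_l/n)$ inside a block, and $t_{l+1}-t_l=O(n^{-1/2})$ at a jump of $f$. Hence the errors in (5.10) sum to $O(\vartheta)$. This is $o(n^{-1/2})$ because $\kappa_n\to0$.

The functions $x\mapsto\sqrt n\,v_{\lceil nx\rceil}$ are uniformly bounded. Divide (5.10) by $1-\varepsilon\rho_{l+1}$ and sum over a regular interval. By (5.7), $n^{3/2}\mathcal F_l$ has bounded oscillation there, and the sum shows that it is bounded. So these functions are asymptotically equicontinuous on regular intervals.

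Along a subsequence they converge to a bounded function $v$, and $\Phi_n\to\Phi$. By (5.7) and (5.10),
$$
v'+yv=-\lim_n n^{3/2}\mathcal F_{\lceil nx\rceil},\qquad (v'+yv)'=\mathrm i\Phi f\omega .
$$
For $l=0$ and $l=n$, the left side of (5.9) equals $-(\alpha+\gamma)v_1$ and $(\beta+\delta)v_n$ respectively. Using $J\le\alpha\wedge\beta$, we obtain at endpoints where $y$ is finite
$$
v(0)=r_0(v'+yv)(0),\qquad v(1)=-r_1(v'+yv)(1).
$$

Since $\omega'=-y\omega$, the function $\phi=v/\omega$ solves
$$
(\omega\phi')'=\mathrm i\Phi f\omega,\qquad \phi(0)=r_0\phi'(0),\qquad\phi(1)=-r_1\phi'(1).
$$
At an endpoint where $y$ is infinite, the boundary condition is $\phi=0$. It holds because $v$ is bounded and $\omega\to\infty$.

The homogeneous problem has only the zero solution. The Green function of $-(\omega\phi')'$ is $R_-(x\wedge x')R_+(x\vee x')/R$. Its integral against $f\omega$ converges and is $O(x^2)$ near a singular endpoint $0$, since $\omega\asymp x^{-2}$ and $R_-\asymp x^3$ there. The same holds at $1$. We conclude that
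$$
v(x)=\mathrm i\Phi\int_0^1\mathcal C(x,x')f(x')\,dx' .
$$

*Step 4: conclusion.* Replace $f$ by $sf$, for $s\in[0,1]$, and write $\Phi_n(s)$. The derivative $\Phi_n'(s)=\sum_lv_l\,\partial_st_l$ is bounded. Step 3 applies along every subsequence, so
$$
\Phi_n'(s)+s\langle f,\mathcal Cf\rangle\Phi_n(s)\to0\quad\text{for each }s .
$$
Hence $\Phi_n(1)\to\exp(-\langle f,\mathcal Cf\rangle/2)$. Finally,
$$
\mathbb Ee^{\sum z_l\bar\tau_l}=\Phi_n(1)\prod_l\mathbb Ee^{z_l\bar\tau_l}\longrightarrow\exp\Big(-\frac12\langle f,\mathcal Cf\rangle-\frac12\int_0^1\chi(\rho)f^2\Big).
$$
This identifies the finite-dimensional limits, and Theorem 1.1 gives tightness. ∎

## 6. Proofs for fixed boundary parameters

### 6.1. Proof of Theorem 1.4

*Part (ii).* Here $(\kappa,\mathsf a,\mathsf c)=(\infty,\infty,\infty)$, exactly as for fixed rates. For fixed rates with $A,C<1$, [4, Theorem 1.2] states that the finite-dimensional distributions of $h_n/\sqrt n$ converge to those of $(\mathbb B+\mathbb B^{ex})/(2\sqrt2)$. By (1.2), the means converge too. This identifies the limit in Theorem 1.2(ii).

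*Part (iii).* In Theorem 1.3(i) we have $y=2\pi\cot\pi x$ and $\omega=\pi^2/(4\sin^2\pi x)$. Note that $\psi'(x)=2\pi\sin^{-2}(\pi x)\int_0^x\sin^2\pi u\,du$. It follows that the mixed derivative of the covariance of $\mathbb G$ is $8\mathcal C$ plus the Dirac kernel on the diagonal. That covariance vanishes on the axes, which gives the claim.

*Part (i).* Suppose $\kappa_n/\log n\to\infty$. By (4.2),
$$
\sum_{l\le\theta n}|\rho_l-1/2|\le c\sqrt{\theta n}+c\varepsilon^{-1}\log n=c\sqrt{\theta n}+o(\sqrt n),
$$
and the same holds at the right end. By Remark 4.2, the interior increments of $\mathbb Eh_n/\sqrt n$ have the same limits as for fixed rates. By (4.2) they are also asymptotically equicontinuous. So $\mathbb Eh_n/\sqrt n\to\mathbb E\mathbb B^{ex}/(2\sqrt2)$ uniformly, and part (ii) gives the convergence.

Conversely, suppose the convergence holds. The limit is not Gaussian, by Cramér's decomposition theorem. So Theorem 1.3 forces $\liminf\kappa_n>0$. By Theorem 1.1 we also have
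$$
\mathbb Eh_n(x_n)=o(\sqrt n)\quad\text{whenever }x_n\to0. \tag{6.1}
$$

Assume that $\kappa_n\le c\log n$ along a subsequence. For $\varepsilon^{-4/3}\le l\le\varepsilon^{-5/3}$, the system with $4l$ sites falls under case (i) of Section 5.2, with $y(1/4)=2\pi$. By Lemma 3.2(c), uniformly in such $l$,
$$
\rho_l^{(n)}\ge\rho_l^{(4l)}=\frac12+\frac{\pi+o(1)}{4\varepsilon l}.
$$
For smaller $l$ we have $\rho_l\ge1/2$ by monotonicity. Take $x_n=\varepsilon^{-5/3}/n\to0$. Then $\mathbb Eh_n(x_n)\ge c\varepsilon^{-1}\log(1/\varepsilon)\ge c'\sqrt n$, contradicting (6.1). ∎

### 6.2. Proof of Theorem 1.5

We read (2.5) as a rule for generating the sites from left to right. When $AC$ is a power of $1/q$, this produces mixtures of shock measures of the type known from [19, 24].

By particle–hole symmetry assume $A\ge C$, so that $A>1$. Put $C_k=q^kC$, and let $K\ge1$ be the first index with $AC_K\le1$. Let $\mathcal Z_r^k=\lambda(A)^{-r}\sum_\tau F_\tau(C_k)$, the sum running over words of length $r$. By (2.5), for $k<K$ there is a constant $e_k>0$ with
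$$
\mathcal Z^k_{r+1}=\frac{\lambda(C_k)}{\lambda(A)}(1-AC_kbdq^r)\,\mathcal Z_r^k+e_k\,\mathcal Z_r^{k+1}. \tag{6.2}
$$

The sequence $\mathcal Z_r^K$ has a positive finite limit. If $AC_K=1$, this is immediate from (2.5). If $AC_K<1$, it follows from (2.6) and the known asymptotics $Z_r\sim\text{const}\cdot\lambda(A)^r$ for $A>1$ in the fan region [4, Lemma 3.1 and Remark 4.6].

We have $\lambda(C_k)<\lambda(A)$ whenever $1/A<C_k<A$. Downward induction in (6.2) then shows that each $\mathcal Z_r^k$ has a positive finite limit. The only exception is $k=0$ with $A=C$, where $\mathcal Z^0_r\sim\text{const}\cdot r$.

Put $p_r^k=e_k\mathcal Z_r^{k+1}/\mathcal Z^k_{r+1}$. Then (2.5) reads
$$
\pi_{r+1}^{C_k}=(1-p_r^k)\,\mathrm{Ber}\Big(\frac1{1+C_k}\Big)\otimes\pi_r^{C_k}+p^k_r\,\mathrm{Ber}\Big(\frac1{1+dC_k}\Big)\otimes\pi_r^{C_{k+1}}.
$$
Fix $r_*$ with $ACbdq^{r_*}<1$. Then $0<p_r^k<1$ for $r\ge r_*$. So we can generate the sites one at a time, switching from $k$ to $k+1$ with probability $p_r^k$. We stop when $k=K$ or when $r_*$ sites remain, and sample the remaining sites from their stationary distribution. Let $\sigma_n$ be the number of sites generated before the first switch, or before stopping if no switch occurs.

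Outside the exceptional case, $p_r^k$ has a positive limit as $r\to\infty$, so the corresponding waiting times are tight. In the exceptional case $p_r^0\sim1/r$, which gives $\mathbb P(\sigma_n>xn)\to1-x$. Thus $\sigma_n/n\Rightarrow U$.

Given the switching times, the configuration consists of three independent parts:

- $\sigma_n$ independent sites of density $\rho_a$;
- a tight number of intermediate sites;
- a sample from the stationary distribution with parameters $(A,C_K)$.

The last part dominates the product measure of density $\rho_b$. By (4.2) and the dual of (4.3), its expected excess of particles is $o(\sqrt n)$. Finally, $\chi(\rho_a)=\chi(\rho_b)$ when $A=C$. Donsker's theorem, applied conditionally on the switching times, completes the proof. ∎
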